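\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Weyl law for the Laplace-Beltrami operator on analytic almost-Riemannian surfaces and its failure in higher dimensions}
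\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of the Laplace-Beltrami operator on a closed real-analytic almost-Riemannian manifold is studied with no assumption on the singularities. In dimension two the spectrum turns out not to be always discrete, and a necessary and sufficient condition for discreteness is found. Whenever it holds, the counting function is asymptotic to $C\lambda^d(\log\lambda)^m$ with $d$ rational, and the exponents can be read from the area of an explicit set. In every dimension $n\geq 6$ analytic structures are constructed which have discrete spectrum but no Weyl exponent at all.
\end{abstract}

\section{Introduction}

Few statements in geometric analysis are as robust as the Weyl law. On a closed Riemannian surface the number of eigenvalues below $\lambda$ is asymptotic to $\lambda/4\pi$ times the area, and neither conical points nor rough coefficients change this. The situation is different when the metric blows up along a curve lying at finite distance. The area can then be infinite. It is no longer clear what should replace it, or even whether there are eigenvalues to count.

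Almost-Riemannian geometry is a natural source of such metrics. On a surface they are given locally by an orthonormal frame
$$
X_1=\p_x,\qquad X_2=f(x,y)\p_y,
$$
where $f$ vanishes to finite order in $x$. The zero locus $\cZ$ of $f$ is the \textit{singular set}, the area is $\omega=dxdy/|f|$, and the Laplace-Beltrami operator $\Delta$ has singular coefficients on $\cZ$. We always consider the Friedrichs extension of $-\Delta$ from $C_c^\infty(M\setminus\cZ)$, and denote by $N(\lambda)$ the rank of its spectral projection onto $(-\infty,\lambda)$.

Boscain and Laurent~\cite{BL} proved that for compact orientable surfaces of step two $\Delta$ is essentially self-adjoint and has discrete spectrum. Both conclusions were extended to regular structures of any dimension in~\cite{PRS,FPR}. For surfaces, regularity means that $f$ is locally $x^k$ times a non-vanishing function. Much less is known beyond this class. Beschastnyi~\cite{B} used Lie groupoids to find the domains of certain perturbations of $\Delta$ on generic surfaces, where $\p_x$ can be tangent to $\cZ$. He lists the spectrum among the natural questions about $\Delta$, and calls for a theory that does not depend on the dimension or on the type of singularity. In this paper we give such a theory of eigenvalue growth for all analytic surfaces, and we show that it cannot be extended to all dimensions.

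It is useful to keep three examples in mind:
\begin{enumerate}
\item $f=x$, a \textit{Grushin point};
\item $f=y-x^2$, a \textit{tangency point};
\item $f=(x-y)(x^2+y^6)$.
\end{enumerate}
In the third example $\cZ$ is a line transversal to $\p_x$, as in the first. However, the complex zeros $x=\pm iy^3$ create a thin strip of infinite area around $x=0$, which is only weakly connected to $\cZ$. We will see that this strip traps infinitely many states of bounded energy.

To measure this effect, move from a point $q\notin\cZ$ in the directions $\pm\p_x$. Let $\ell(q)$ be the distance over which $|f|$ changes by a factor of two, and let $\sigma(q)$ be the smallest value of $\int|f|dx$ needed to reach $\cZ$. We call
$$
\tau=\frac{\ell\,\sigma}{|f|}
$$
the \textit{trapping function}. Its global version is given in Definition~\ref{def:tau}. We can now state the main result.

\begin{theorem}\label{thm:main}
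Let $M$ be a closed real-analytic almost-Riemannian surface and let $A(\eps)=\omega\{\tau>\eps\}$.
\begin{enumerate}
\item The spectrum of $\Delta$ is discrete if, and only if, $A(\eps)<\infty$ for every $\eps>0$.
\item If the spectrum is discrete, then there are a constant $C>0$, a rational number $d\geq1$ and an integer $m\geq0$ such that, as $\lambda\to\infty$,
$$
N(\lambda)\sim C\lambda^d(\log\lambda)^m\qquad\text{and}\qquad N(\lambda)\asymp\lambda A(1/\lambda).
$$
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. The second relation reduces the computation of $d$ and $m$ to an elementary integral, as in the following example.

\begin{corollary}\label{cor:ex}
Let $1\leq\alpha\leq\beta$ be integers and consider on the torus $(\R/2\pi\Z)^2$ the frame
$$
X_1=\p_x,\qquad X_2=\left(\sin x-\tfrac12\sin^\alpha y\right)\left(\sin^2x+\sin^{2\beta}y\right)\p_y .
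$$
The singular set consists of two smooth circles without tangency points. If $\beta\geq3\alpha$, then $\Delta$ has non-empty essential spectrum. If $\beta<3\alpha$, then
$$
N(\lambda)\sim C\lambda^{\frac{4\alpha-1}{3\alpha-\beta}}.
$$
\end{corollary}

Boscain, Prandi and Seri~\cite{BPS} asked how the Weyl law is related to the Hausdorff dimensions of the regular region and of its boundary. In Corollary~\ref{cor:ex} all but four points of $\cZ$ are Grushin points, so both dimensions equal two. The step is always four. Nevertheless the exponent can be arbitrarily large.

Our second result says that in high dimensions analyticity and discreteness do not imply a Weyl law, even on the logarithmic scale.

\begin{theorem}\label{thm:high}
For every $n\geq6$ there exist a number $d$ and an analytic family, parametrised by $\xi\in[0,1]$, of analytic almost-Riemannian structures on a closed $n$-manifold with the following properties.
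\begin{enumerate}
\item The structures have the same volume and the same singular set, which is a smooth hypersurface without tangency points. Their Laplace-Beltrami operators are essentially self-adjoint and have discrete spectrum.
\item The upper limit of $\log N_\xi(\lambda)/\log\lambda$ is at least $d$ for every rational $\xi$, and at most $d-1$ for almost every $\xi$.
\item For $\xi$ in a dense $G_\delta$ set,
$$
\liminf_{\lambda\to\infty}\frac{\log N_\xi(\lambda)}{\log\lambda}\leq d-1<d\leq\limsup_{\lambda\to\infty}\frac{\log N_\xi(\lambda)}{\log\lambda}.
$$
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} does not classify the singularities. It has four steps:
\begin{enumerate}
\item Cut a neighbourhood of $\cZ$ into strips which are almost warped products, and separate the variables;
\item Replace each of the resulting 1D operators, with an arbitrarily small relative error, by an area term and a matrix of bounded size with semialgebraic entries;
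\item Show that the places where the strips accumulate either produce essential spectrum or are negligible;
\item Conclude that $N(\lambda)$ is approximated by volumes of subanalytic sets, whose asymptotics are known from~\cite{LR,CLR}.
\end{enumerate}

The closest earlier work is by Chitour, Prandi and Rizzi~\cite{CPR}. They assume that the distance from the singular set is smooth, has convex level sets, and controls the curvature and the injectivity radius. They obtain two-sided bounds for $N(\lambda)$, and an exact law when the volume diverges slowly. This covers generic surfaces without tangency points. Explicit models were computed in~\cite{BPS}, and metrics with a power singularity along a smooth boundary are treated in~\cite{CDHT,CDT}. Colin de Verdi\`ere, Hillairet and Tr\'elat~\cite{CHT} proved Weyl laws for large classes of singular sub-Riemannian structures endowed with a \textit{smooth} volume. In that setting the spectrum is always discrete and the exponent is bounded in terms of the dimension and the step, so the phenomena described above do not occur.

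Several of our tools are borrowed. Counting eigenvalues by an integral of 1D counting functions is classical (see~\cite{Simon}), and so is the piecewise constant approximation of~\cite{BS}. The function $\tau$ is modelled on the Muckenhoupt condition~\cite{Muck}, and the relation $N(\lambda)\asymp\lambda A(1/\lambda)$ resembles the landscape laws for Schr\"odinger operators~\cite{DFM,BFS}. The strips are straightened by a form of Whitney interpolation (see~\cite{PP}). Theorem~\ref{thm:high} uses the difference between rational and irrational foliations of a torus, which is familiar from adiabatic limits~\cite{KY}.

The paper is organised as follows. Section~\ref{sec:geom} contains the definitions and a decomposition of a surface into boxes. The 1D problem is solved in Section~\ref{sec:1D}. Theorem~\ref{thm:main} and Corollary~\ref{cor:ex} are proved in Section~\ref{sec:main}. Section~\ref{sec:high} proves Theorem~\ref{thm:high} and uses only Subsection~\ref{subsec:def}. In Section~\ref{sec:final} we discuss the questions that are not settled here.

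\section{Almost-Riemannian geometry and counting functions}\label{sec:geom}

\subsection{Definitions and basic tools}\label{subsec:def}

\begin{definition}
An \textit{almost-Riemannian structure} on an $n$-manifold $M$ is a Euclidean bundle $\U$ of rank $n$ together with a morphism $\ff:\U\to TM$, such that $\ff$ is invertible on a dense set and the vector fields $\ff(\Gamma(\U))$ are bracket-generating. It is \textit{analytic} if all these data are real-analytic.
\end{definition}

We refer to~\cite{ABB} for background. The singular set $\cZ$ is the set where $\ff$ is not invertible. Outside it we have a Riemannian metric with volume $\omega$, and $|\nabla u|=|\ff^*du|$. Put
$$
Q(u)=\int|\nabla u|^2d\omega,\qquad\|u\|^2=\int|u|^2d\omega .
$$

The \textit{index} of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite. It is at most $j$ if, and only if, the form is non-negative on a subspace of codimension at most $j$. For a region $B$, let $N_B^+(\lambda)$ be the index of $Q-\lambda\|\cdot\|^2$ on Lipschitz functions on $\overline B$ which vanish near $\cZ$. Let $N_B^-(\lambda)$ be the index on those which also vanish on $\p B$. Then $N=N_M^\pm$, and the spectrum is discrete exactly when $N(\lambda)$ is always finite.

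For a finite decomposition of $M$ into regions with disjoint interiors we have the Dirichlet-Neumann bracketing
$$
\sum_B N_B^-\leq N\leq\sum_B N_B^+.
$$
We will also use the IMS formula: if $\sum\chi_i^2=1$, then
$$
Q(u)=\sum_i Q(\chi_iu)-\int\sum_i|\nabla\chi_i|^2|u|^2d\omega .
$$

The class of \textit{globally subanalytic} sets contains the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. It is closed under Boolean operations and projections. Globally subanalytic functions of one variable have convergent Puiseux expansions~\cite{DM}. The following result is our main external ingredient.

\begin{proposition}[\cite{LR,CLR}]\label{prop:vol}
Let $(S_t)_{t>t_0}$ be a globally subanalytic family of subsets of $\R^n$ of finite Lebesgue measure. Then $|S_t|$ is a polynomial in finitely many positive globally subanalytic functions of $t$ and their logarithms. In particular, either $|S_t|=0$ for large $t$, or $|S_t|\sim Ct^d(\log t)^m$ with $C>0$, $d$ rational and $m\geq0$ an integer.
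\end{proposition}

The letters $c,C$ denote positive constants which may change from line to line.

\subsection{The trapping function and a decomposition into boxes}

Let $M$ be a closed analytic almost-Riemannian surface. Fix an auxiliary analytic Riemannian metric on $M$ and let $f=|\det\ff|$. By the bracket condition $\ff$ has rank one on $\cZ$. Hence near $\cZ$ the eigenvalues of $\ff^*\ff$ are distinct, and its unit eigenvectors $e_1,e_2$ are analytic and defined up to sign. Let $e_2$ be the one which spans $\ker\ff$ on $\cZ$, and put $X=\ff e_1\neq0$. Fix a neighbourhood $U$ of $\cZ$ and $t_0>0$ such that the trajectories $\gamma_q(t)$ of $X$ are defined for $q\in U$, $|t|\leq t_0$.

\begin{definition}\label{def:tau}
For $q\in U\setminus\cZ$, let $\ell(q)$ be the largest $r\leq t_0$ such that $\frac12f(q)\leq f(\gamma_q(t))\leq2f(q)$ for $|t|\leq r$. Let $\sigma(q)$ be the minimum of $1$ and of the numbers $|\int_0^tf(\gamma_q(t'))dt'|$, where $|t|\leq t_0$ and $\gamma_q(t)\in\cZ$. The \textit{trapping function} is $\tau=\ell\sigma/f$ on $U\setminus\cZ$, and $\tau=1$ outside $U$.
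\end{definition}

\begin{lemma}\label{lem:boxes}
For every $\delta\in(0,\frac12]$ the surface $M$ is a union, with disjoint interiors, of a compact Lipschitz domain $M_0\subset M\setminus\cZ$ and finitely many boxes contained in $U$. Each box has coordinates $(x,y)\in[-a,a]\times[0,b]$ with $2a\leq\min(1,t_0)$, and carries a polynomial
$$
p(x,y)=\prod_{j=1}^k(x-z_j(y)),\qquad k\geq1,
$$
whose coefficients are real-analytic near $[0,b]$, such that the following holds.
\begin{enumerate}
\item $X=\pm\p_x$, and $f/|p|$ is smooth and positive. The integrands of $Q(u)$ and $\|u\|^2$ are within a factor $e^{\pm\delta}$ of
\begin{equation}\label{eq:model}
(u_x^2+p^2u_y^2)\frac{dxdy}{|p|}\qquad\text{and}\qquad u^2\frac{dxdy}{|p|}.
\end{equation}
\item On $(0,b]$ the roots $z_j$ are analytic, any two of them either coincide or never meet, and $|z_j(y)|\leq\min(a/2,Cy^{1/k})$.
\item There is a real continuous function $v$ on $[-a,a]\times(0,b]$, which vanishes near $x=\pm a$, is $C/y$-Lipschitz in $x$, and satisfies
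$$
|v-z_j'|\leq\frac Cy|x-z_j|\quad\text{for all }j,\qquad|pv|\leq\delta.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take analytic coordinates centred at $q\in\cZ$ with $X=\p_x$, and write $\ff e_2=g_1\p_x+g\p_y$. Then $g_1=g=0$ on $\cZ$ and $\omega=dxdy/|g|$. If $g(x,0)$ vanished identically, both vector fields would be tangent to $\{y=0\}$, which is impossible. By the Weierstrass theorem $g$ is a unit times a monic polynomial $p$ with $p(x,0)=x^k$. After rescaling $y$ the unit equals $\pm1$ at $q$, and the first property holds in a small rectangle $|x|\leq a$, $|y|\leq b$.

We cut this rectangle along $y=0$ and reflect its lower half. The lower coefficients of $p$ are $O(y)$, so $2|z_j|\leq\rho:=Ky^{1/k}$ for some $K$. For small $b$ the Puiseux expansions of the roots give the second property, together with
$$
|z_j'|\leq\frac Cy|z_j|,\qquad|z_i'-z_j'|\leq\frac Cy|z_i-z_j|.
$$
Put
$$
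v_0=\sum_jw_jz_j',\qquad w_j=\frac{|x-z_j|^{-2}}{\sum_i|x-z_i|^{-2}}.
$$
This function is real because the roots are symmetric under conjugation. If $z_1$ is the root nearest to $x$, then $w_j\leq|x-z_1|^2/|x-z_j|^2$ and $|z_j-z_1|\leq2|x-z_j|$. Therefore
$$
\sum_jw_j|z_j'-z_1'|\leq\frac Cy|x-z_1|.
$$
This gives $|v_0-z_j'|\leq C|x-z_j|/y$ for all $j$, so $v_0$ extends continuously to the real roots. Since $\sum\p_xw_j=0$ and $|\p_xw_j|\leq4w_j/|x-z_1|$, it also gives $|\p_xv_0|\leq C/y$. Set $v=\chi(x/\rho)v_0$, where $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. Both estimates persist because $|v_0|\leq C\rho/y$. On the support of $v$ we have $|p|\leq Cy$, and so $|pv|\leq C\rho$. The third property follows if $b$ is small.

Call a point of $\cZ$ \textit{ordinary} if near it $\cZ$ is a smooth curve transversal to $X$ along which $g$ vanishes to constant order. By the second property every point of $\cZ$ near $q$, except possibly $q$, is ordinary. So there are finitely many non-ordinary points, and we surround them by disjoint rectangles as above. The rest of $\cZ$ consists of finitely many disjoint compact arcs and circles of ordinary points. Cut them into short arcs and move these along $X$ for times $|x|\leq a'$, with $a'$ small. After a linear rescaling of the parameter $y$ on each arc we get boxes with $p=x^k$ and $v=0$. All the boxes together form a neighbourhood of $\cZ$, and $M_0$ is the closure of its complement.
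\end{proof}

\section{The 1D model problem}\label{sec:1D}

Fix $k\geq1$ and $J=[-a,a]$ with $a\leq\frac12$. Let $p$ be a real monic polynomial of degree $k$ whose complex roots satisfy $|z_j|\leq a/2$. \textit{No constant in this section depends on $p$.} Introduce
$$
d\mu=\frac{dx}{|p|},\qquad ds=|p|dx,\qquad\|u\|^2=\int u^2d\mu,
$$
and, for a frequency $\eta\geq0$,
$$
h_\eta(u)=\int(u_x^2+\eta^2p^2u^2)d\mu=\int(u_s^2+\eta^2u^2)ds .
$$
Let $n^+(\eta,\lambda)$ be the index of $h_\eta-\lambda\|\cdot\|^2$ on Lipschitz functions on $J$ vanishing near the real roots. Let $n^-(\eta,\lambda)$ be the index on those which also vanish at $\pm a$. Both are non-increasing in $\eta$. The quantities we need are
$$
\phi^\pm(\lambda)=\frac1\pi\int_0^\infty n^\pm(\eta,\lambda)d\eta .
$$

\subsection{Elementary estimates}

Let $\ell(x)=\min_j|x-z_j|$. Let $\sigma(x)$ be the $s$-distance from $x$ to the set of real roots, with $\sigma=1$ if there are none. The $s$-length of $J$ is at most one, so $\sigma\leq1$. Put
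$$
\fm=\frac{\ell}{|p|},\qquad\tau=\fm\sigma .
$$
On the interval $|x'-x|\leq\ell(x)/2$ the functions $\ell$ and $|p|$ are comparable to their values at $x$. Each half of this interval therefore has $s$-length $\asymp\ell(x)|p(x)|$ and $\mu$-measure $\asymp\fm(x)$, and one of the halves lies in $J$. It follows that $\sigma\geq c\ell|p|$, and hence that $\sigma$ is also comparable to $\sigma(x)$ on this interval. Thus
\begin{equation}\label{eq:slow}
\tau\geq c\ell^2,\qquad\qquad\tau(x)>\eps\ \Longrightarrow\ \mu\{\tau>c\eps\}\geq c\,\fm(x).
\end{equation}
Any interval $[x,x']$ contains a point at distance at least $|x'-x|/4k$ from all the roots. Evaluating $p$ there gives
\begin{equation}\label{eq:growth}
\max_{[x,x']}|p|\geq c\prod_j(|x-z_j|+|x'-x|).
\end{equation}

Suppose that $|p|$ is monotone on an interval $I$, and let $x_I$ be the endpoint where it is smallest. The weight $1/|p|$ decreases away from $x_I$, so the Cauchy-Schwarz inequality gives
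\begin{equation}\label{eq:poinc}
\int_I(u-u(x_I))^2d\mu\leq|I|^2\int_Iu_x^2d\mu .
\end{equation}
We can cut $J$ into $O(\sqrt\lambda)$ such intervals of length at most $\lambda^{-1/2}$ and require $u$ to vanish at their ends. This shows that
\begin{equation}\label{eq:zero}
n^\pm(\eta,\lambda)\leq C\sqrt\lambda,\qquad\lambda\geq1 .
\end{equation}

\subsection{Reduction to matrices of bounded size}

The next proposition is the key to the exact asymptotics.

\begin{proposition}\label{prop:psi}
For every $\delta\in(0,\frac12]$ there is a family of plane sets, semialgebraic in $\lambda$ and in the coefficients of $p$, whose areas $\Psi(p,\lambda)$ satisfy for $\lambda\geq\lambda_0(k,a,\delta)$
$$
\phi^+(e^{-\delta}\lambda)\leq\Psi(p,\lambda)\leq\phi^-(e^{\delta}\lambda).
$$
\end{proposition}

\begin{proof}
Let $r=\lambda^{-1/2}$ and let $R$ be large, depending on $k$ and $\delta$. Put $E=\{\ell<R^2r\}$ and $F=J\setminus E$. The set $E$ consists of at most $k$ intervals of total length at most $2kR^2r$. For large $\lambda$ it lies in $[-3a/4,3a/4]$. We write $n_E$ and $\phi_E$ for the quantities defined by functions vanishing outside $E$.

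\medskip
\textit{Step 1: away from the roots.} Divide $J$ into equal intervals of length between $Rr$ and $2Rr$. Let $\cG^-$ consist of those contained in $F$, and $\cG^+$ of those meeting $\{\ell\geq(R^2-R)r\}$. On $I\in\cG^+$ the function $|p|$ is constant up to a factor $1+O(1/R)$. For a constant $|p|$ the analogue of $\phi^\pm(\lambda')$ on $I$ equals
$$
\frac1{\pi|p|}\sum_j\left(\lambda'-\frac{\pi^2j^2}{|I|^2}\right)_+^{1/2},
$$
with $j\geq0$ in the Neumann case and $j\geq1$ in the Dirichlet case. Comparing the sum with an integral, we get
\begin{equation}\label{eq:far}
\phi_I^\pm(\lambda')=(1+O(1/R))\frac{\lambda'}{4\pi}\mu(I),\qquad\lambda/2\leq\lambda'\leq2\lambda .
\end{equation}

The intervals of $\cG^+\setminus\cG^-$ lie in the set $\{|\ell-R^2r|\leq3Rr\}$, which has length $O(R^{3/2}r)$. If $x$ is in this set, then $|p|\leq C|p(x)|$ on $[x,x+(2k+1)R^2r]$, and a part of this interval of length $R^2r$ lies in $F$. So $1/|p(x)|\leq C\mu(F)/(R^2r)$. Consequently the intervals of $\cG^+\setminus\cG^-$ have total measure $O(R^{-1/2})\mu(F)$.

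For an upper bound we apply the IMS formula with two functions of $\ell$ varying between $(R^2-R)r$ and $R^2r$. The error is $O(\lambda/R^2)\|u\|^2$, and we follow it by Neumann bracketing on $\cG^+$. For a lower bound we use Dirichlet bracketing on $E$ and $\cG^-$. For large $R$, formula~\eqref{eq:far} gives
\begin{equation}\label{eq:split}
\phi^+(e^{-\delta}\lambda)\leq\phi_E(e^{-\delta/2}\lambda)+\frac{\lambda\mu(F)}{4\pi},\qquad
\phi^-(e^{\delta}\lambda)\geq\phi_E(e^{\delta/2}\lambda)+\frac{\lambda\mu(F)}{4\pi}.
\end{equation}

\medskip
\textit{Step 2: point masses.} Cut $E$ at the real zeros of $pp'$, and divide each piece into $L$ equal \textit{cells}. Their length is at most $\theta r$, where $\theta=2kR^2/L<1$ is as small as we wish. Their number is bounded in terms of $k$ and $L$. Call a cell $I$ \textit{regular} if $p(x_I)\neq0$. By~\eqref{eq:poinc} and the triangle inequality, functions vanishing outside $E$ satisfy
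\begin{equation}\label{eq:masses}
\left|\,\|u\|-\Sigma(u)^{1/2}\right|\leq\theta r\,h_0(u)^{1/2},\qquad\Sigma(u)=\sum_{I\text{ regular}}\mu(I)u(x_I)^2 .
\end{equation}

We claim that if $I$ is regular, $x,x'\in I$, and $x$ lies between $x_I$ and $x'$, then
\begin{equation}\label{eq:tail}
|p(x')|\geq c|p(x)|\left(1+\frac{|x'-x|}{\ell(x)}\right)^2 .
\end{equation}
By continuity we may take $x$ in the interior of $I$. If two roots, counted with multiplicity, are within $4k\ell(x)$ of $x$, the claim follows from~\eqref{eq:growth} and monotonicity. Otherwise the nearest root $z$ is real and simple. Its term dominates in $p'/p=\sum(\,\cdot-z_j)^{-1}$ between $z$ and $x$, so $p'$ does not vanish there. This segment lies in $E$, hence $z$ is an endpoint of the piece containing $I$. Since $I$ is regular, a whole cell separates it from $z$. Then $|I|\leq\ell(x)$, and the claim follows from monotonicity.

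By~\eqref{eq:tail}, for $T\geq1$ the part of $I$ at distance more than $T\ell(x_I)$ from $x_I$ has measure at most $C\fm(x_I)/T$. If this part is not empty, then $\mu(I)\geq c\,\fm(x_I)$. On the rest of $I$ we have $|p|\geq|p(x_I)|$ and $|p'|\leq C_T|p(x_I)|/\ell(x_I)$. Hence a Riemann sum over the rest of $I$, with a fixed number of equally spaced nodes, approximates $\mu(I)$ with any prescribed relative accuracy. This sum $\tilde\mu_I$ is semialgebraic in $(p,\lambda)$.

\medskip
\textit{Step 3: the matrix.} Let $\eta>0$. On a cell of $s$-length $s_I$, the minimum of $h_\eta$ with prescribed end values $u_I^0,u_I^1$ is
$$
\frac\eta2\left(t_I^{-1}(u_I^0-u_I^1)^2+t_I(u_I^0+u_I^1)^2\right),\qquad t_I=\tanh\frac{\eta s_I}2 .
$$
Our test functions are dense among the $H^1(ds)$ functions which vanish at the real roots and outside $E$. So the index of $h_\eta-\lambda'\Sigma$ is the index of the sum of these minima minus $\lambda'\Sigma$. This is a form in the values at the ends of the cells, the values at real roots and on $\p E$ being zero.

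In this form take $\lambda'=\lambda$, replace $\mu(I)$ by $\tilde\mu_I$, and replace $\tanh$ by a piecewise linear function with finitely many pieces and a uniformly small relative error. The resulting matrix has bounded size and semialgebraic entries, so its index $\nu(p,\eta,\lambda)$ is a semialgebraic function. If $\theta$ and the two relative errors are small enough, then~\eqref{eq:masses} gives
$$
n_E(\eta,e^{-\delta/2}\lambda)\leq\nu(p,\eta,\lambda)\leq n_E(\eta,e^{\delta/2}\lambda).
$$
By~\eqref{eq:split} we can take
\begin{equation}\label{eq:psi}
\Psi(p,\lambda)=\frac\lambda{4\pi}\int_F\frac{dx}{|p|}+\frac1\pi\int_0^\infty\nu(p,\eta,\lambda)d\eta,
\end{equation}
which is the total area under two semialgebraic graphs.
\end{proof}

The same construction identifies the order of magnitude.

\begin{proposition}\label{prop:order}
For $\lambda\geq\lambda_0(k,a)$,
\begin{gather}
c\lambda\,\mu\{\tau>C/\lambda\}\leq\phi^-(\lambda)\leq\phi^+(\lambda)\leq C\lambda\,\mu\{\tau>c/\lambda\},\label{eq:order}\\
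\phi^+(\lambda)\leq C\lambda\left(\lambda^{k/2}+\sup\{\fm(x):\tau(x)>c/\lambda\}\right).\label{eq:sup}
\end{gather}
\end{proposition}

\begin{proof}
We use the previous proof with $\delta=\frac12$. Constant factors in front of $\lambda$ do not affect the statement.

A test function vanishing outside $E$ satisfies $u(x)^2\leq\min(\sigma(x),1/\eta)h_\eta(u)$, and $\mu(I)\leq C\fm(x_I)$ by~\eqref{eq:tail}. The number of cells is bounded. So if $c$ is small, the cells with
$$
\lambda\fm(x_I)\min(\sigma(x_I),1/\eta)\leq c
$$
contribute at most $h_\eta(u)/4$ to $\lambda\Sigma(u)$. Therefore the bounded function $\nu$ vanishes unless some regular cell has $\tau(x_I)>c/\lambda$ and $\eta<\lambda\fm(x_I)/c$. By~\eqref{eq:psi},
$$
\Psi\leq C\lambda\left(\mu(F)+\sup\{\fm:\tau>c/\lambda\}\right).
$$
On $F$ we have $|p|\geq\lambda^{-k/2}$ and $\tau>c/\lambda$. Together with~\eqref{eq:slow} this proves both upper bounds.

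For the lower bound, let $S=E\cap\{\tau>C_2/\lambda\}$ with $C_2$ large. By~\eqref{eq:split} it is enough to show that $\phi^-(\lambda)\geq c\lambda\mu(S)$. On a non-regular cell $\tau\leq|I|^2\leq1/\lambda$, so $S$ lies in the regular cells. Applying~\eqref{eq:tail} in each of them gives $\mu(S)\leq C\sup_S\fm$.

Take $x\in S$. Let $u$ be the tent function of the variable $s$, centred at $x$, of height one and half-width $w=C_1/(\lambda\fm(x))$. If $C_1\geq R^4$, then $w\geq\ell(x)|p(x)|$, and so $\|u\|^2\geq c\,\fm(x)$ with $c$ independent of $C_1$. For $\eta\leq1/w$ and large $C_1$,
$$
h_\eta(u)\leq\frac3w<\lambda\|u\|^2 .
$$
Moreover $w<C_1\sigma(x)/C_2$. For large $C_2$ the support of $u$ therefore avoids the real roots and the points $\pm a$. Thus $\phi^-(\lambda)\geq1/(\pi w)\geq c\lambda\fm(x)$, as required.
\end{proof}

\section{Spectrum of the Laplace-Beltrami operator on analytic surfaces}\label{sec:main}

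Fix $\delta$ and a box $B=J\times[0,b]$ from Lemma~\ref{lem:boxes}. Constants may now depend on both. We apply Section~\ref{sec:1D} to $p(\cdot,y)$ and write $n_y^\pm$, $\phi_y^\pm$, $\Psi_y$ and $\mu_y$.

On $B$ the functions $\ell,\sigma,\tau$ of Section~\ref{sec:1D} are comparable to those of Definition~\ref{def:tau}. Away from the zeros of $p$ all of them are comparable to one. Near the zeros, the claim for $\ell$ follows from $|p_x/p|\leq k/\ell$ and~\eqref{eq:growth}. The claim for $\sigma$ holds because a trajectory leaving the box must cross a zone of fixed width where $f\geq c$. In the next two subsections we use the functions of Section~\ref{sec:1D} and the model forms~\eqref{eq:model}.

\subsection{Separation of variables in strips}

\begin{lemma}\label{lem:strip}
There is $\theta>0$ such that for every $I=[y_0,y_1]\subset(0,b]$ with $y_1\leq(1+\theta)y_0$ and every $\lambda\geq\lambda_0$,
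$$
N^+_{J\times I}(e^{-4\delta}\lambda)-C\sqrt\lambda\leq\int_I\Psi_y(\lambda)dy\leq N^-_{J\times I}(e^{4\delta}\lambda)+C\sqrt\lambda .
$$
The constants $C$ and $\lambda_0$ do not depend on $I$.
\end{lemma}

\begin{proof}
Fix $y_*\in I$, and let $x(x_*,y)$ solve $dx/dy=v(x,y)$ with $x=x_*$ at $y=y_*$. This defines a bi-Lipschitz change of coordinates on $J\times I$. By Lemma~\ref{lem:boxes} and the Gronwall inequality,
$$
\frac{\p x}{\p x_*}=e^{O(\theta)},\qquad|x-z_j(y)|=e^{O(\theta)}|x_*-z_j(y_*)| .
$$
Hence $|p(x,y)|=e^{O(\theta)}|p(x_*,y_*)|$. The new $y$-derivative is $u_y+vu_x$, and $|pv|\leq\delta$. So for small $\theta$ all Rayleigh quotients are within a factor $e^{\pm3\delta}$ of those for the $y$-independent polynomial $p(\cdot,y_*)$.

For that polynomial we expand in cosines or sines of $y$. The Neumann index is $\sum_{j\geq0}n^+_{y_*}(\pi j/|I|,\cdot)$ and the Dirichlet index is $\sum_{j\geq1}n^-_{y_*}(\pi j/|I|,\cdot)$. By monotonicity in $\eta$ and~\eqref{eq:zero}, these sums differ from $|I|\phi_{y_*}^\pm$ by $O(\sqrt\lambda)$. It remains to apply Proposition~\ref{prop:psi} and to average over $y_*$.
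\end{proof}

Put $A(\eps,y)=\mu_y\{\tau(\cdot,y)>\eps\}$. For $y$ in a compact subset of $(0,b]$ distinct roots stay apart, so $\tau$ tends to zero uniformly at the real roots and $A(\eps,y)$ is bounded. By Proposition~\ref{prop:vol} with $t=1/y$, exactly one of the following holds:
\begin{enumerate}
\item[(F)] for every $\eps>0$ the function $A(\eps,\cdot)$ is integrable, and $yA(\eps,y)\to0$ as $y\to0$;
\item[(I)] for some $\eps>0$ we have $A(\eps,y)\geq c/y$ for all small $y$.
\end{enumerate}

\begin{lemma}\label{lem:ess}
In case \textup{(I)} we have $N_B^-(\lambda)=\infty$ for large $\lambda$.
\end{lemma}

\begin{proof}
By~\eqref{eq:order}, $\Psi_y(\lambda)\geq c\lambda/y$ for large $\lambda$ and small $y$. By Lemma~\ref{lem:strip}, each strip with $y_1=(1+\theta)y_0$ small has
$$
N^-_{J\times I}(e^{4\delta}\lambda)\geq c\lambda\log(1+\theta)-C\sqrt\lambda>0 .
$$
There are infinitely many disjoint strips of this kind.
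\end{proof}

\subsection{The point where the roots collide}

In this subsection we assume (F). The errors in Lemma~\ref{lem:strip} cannot be summed over all strips, so we have to treat the region $y\leq\lambda^{-D}$ separately. Analyticity first improves (F) by a power.

\begin{lemma}\label{lem:power}
There is $\gamma\in(0,1)$ such that $\phi_y^+(y^{-\gamma})\leq y^{\gamma-1}$ for all small $y$.
\end{lemma}

\begin{proof}
Consider the globally subanalytic function
$$
H(y)=\sup_{x}\min\left(\tau(x,y),\,y\,\fm(x,y),\,1\right).
$$
If $H(y)>\eps$, then $yA(c\eps,y)\geq c\eps$ by~\eqref{eq:slow}. So (F) implies $H(y)\to0$, and therefore $H(y)\leq y^\kappa$ for some $\kappa>0$ and small $y$. Let $\lambda=y^{-\gamma}$ with $\gamma<\kappa$. For small $y$ the inequality $\tau>c/\lambda$ then forces $\fm\leq y^{\kappa-1}$. By~\eqref{eq:sup},
$$
\phi_y^+(y^{-\gamma})\leq Cy^{-\gamma}\left(y^{-k\gamma/2}+y^{\kappa-1}\right),
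$$
and it suffices to take $\gamma$ small.
\end{proof}

\begin{lemma}\label{lem:corner}
For small $\eps$, every Lipschitz function $u$ on $B$ vanishing near $\cZ$ satisfies
$$
\int_{|x|\leq\eps,\ y\leq\eps}u^2\frac{dxdy}{|p|}\leq C\eps^{\gamma/2}\left(Q(u)+\|u\|^2\right).
$$
\end{lemma}

\begin{proof}
The function $s(x,y)=\int_0^x|p(x',y)|dx'$ is Lipschitz. The map $(x,y)\mapsto(s,y)$ is a homeomorphism of $B$ onto a closed Lipschitz domain, and it is locally bi-Lipschitz outside $\cZ$. In the new coordinates the derivatives of $u$ are $u_x/|p|$ and $u_y-s_yu_x/|p|$, and $dsdy=|p|dxdy$. Hence the square of the Euclidean $H^1$-norm of $u$ is at most $C(Q(u)+\|u\|^2)$. The planar Sobolev and H\"older inequalities give
\begin{equation}\label{eq:sobolev}
\int_Bwu^2|p|dxdy\leq C_w\left(Q(u)+\|u\|^2\right)
\end{equation}
whenever $w\in L^{q}(|p|dxdy)$ for some $q>1$. Let $\varrho=y^{1/(k+1)}$. Since $|p|\leq C(|x|^k+y)$, this condition holds for both weights
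$$
w_1=y^{\gamma/2-2}\,\mathbf 1_{|x|\leq2\varrho},\qquad w_2=|x|^{-2k-1}\,\mathbf 1_{|x|\geq\varrho}.
$$

For small $y$ and $|x|\geq\varrho$ we have $|p|\asymp|x|^k$, and so $w_2|p|\asymp1/(|x||p|)$. Thus~\eqref{eq:sobolev} with $w_2$ bounds the part of the integral where $|x|\geq\varrho$.

For the other part, note that $n_y^-(1/y,y^{-\gamma})=0$ for small $y$. Otherwise $\phi_y^-(y^{-\gamma})\geq1/(\pi y)$, contrary to Lemma~\ref{lem:power}. Apply this to $\chi(x/\varrho)u(x,y)$, where $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. Since $\varrho|p|\asymp y$ for $\varrho\leq|x|\leq2\varrho$, we obtain
$$
y^{-\gamma}\int_{|x|\leq\varrho}u^2\frac{dx}{|p|}\leq2\int_Ju_x^2\frac{dx}{|p|}+\frac C{y^2}\int_{|x|\leq2\varrho}u^2|p|dx .
$$
Multiply by $y^{\gamma/2}$, integrate over $y\leq\eps$, and use~\eqref{eq:sobolev} with $w_1$.
\end{proof}

\begin{proposition}\label{prop:box}
In case \textup{(F)}, for large $\lambda$,
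$$
N_B^+(e^{-5\delta}\lambda)-C\sqrt\lambda\log\lambda\leq\int_0^b\Psi_y(\lambda)dy\leq N_B^-(e^{5\delta}\lambda)+C\sqrt\lambda\log\lambda .
$$
\end{proposition}

\begin{proof}
Put $\eps=\lambda^{-4/\gamma}$ and $h=\eps^{k+1}$. For $y\leq h$ we have $e^\delta\lambda\leq y^{-\gamma}$, so Lemma~\ref{lem:power} gives $\int_0^h\Psi_y(\lambda)dy=o(1)$. The region $J\times[h,b]$ consists of $O(\log\lambda)$ strips to which Lemma~\ref{lem:strip} applies. Dirichlet bracketing now proves the second inequality.

For the first, let $B'$ be the box without the corner $\{|x|<\eps,\ y<h\}$. If $Q(u)<\lambda\|u\|^2$, then by Lemma~\ref{lem:corner} the corner carries at most the fraction $C/\lambda$ of $\|u\|^2$. Restriction to $B'$ therefore gives
$$
N_B^+(e^{-5\delta}\lambda)\leq N_{B'}^+(e^{-4\delta}\lambda).
$$
The region $B'$ consists of the same strips and of the two rectangles $\eps\leq\pm x\leq a$, $0\leq y\leq h$. On the rectangles $|p|\asymp|x|^k$, so at the cost of a constant factor in $\lambda$ we can take $p=x^k$ and expand in cosines of $y$. The non-zero modes have $\eta^2p^2\geq\eps^{2k}/h^2=\eps^{-2}\geq\lambda^8$ and contribute nothing. The zero mode contributes $O(\sqrt\lambda)$, as in~\eqref{eq:zero}. Neumann bracketing finishes the proof.
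\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The domain $M_0$ has finite area and $\tau$ is bounded below on it. So $A(\eps)$ is finite for all $\eps$ if, and only if, every box is of type (F). If this fails, the spectrum is not discrete by Lemma~\ref{lem:ess}.

Suppose that $A(\eps)$ is always finite. For each $\delta$ take a decomposition from Lemma~\ref{lem:boxes} and put
$$
V_\delta(\lambda)=\frac\lambda{4\pi}\omega(M_0)+\sum_B\int_0^b\Psi_y(\lambda)dy .
$$
By Propositions~\ref{prop:psi} and~\ref{prop:order}, for large $\lambda$,
\begin{equation}\label{eq:VA}
c\lambda A(C/\lambda)\leq V_\delta(\lambda)\leq C\lambda A(c/\lambda).
\end{equation}
In particular $c\lambda\leq V_\delta(\lambda)<\infty$. The coefficients of the polynomials $p$ are analytic near $[0,b]$, so $V_\delta(\lambda)$ is the volume of a globally subanalytic family of subsets of $\R^3$. By Proposition~\ref{prop:vol},
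$$
V_\delta(\lambda)\sim C_\delta\lambda^{d}(\log\lambda)^{m},
$$
where a priori the rational number $d\geq1$ and the integer $m\geq0$ depend on $\delta$.

On $M_0$ the classical Weyl law holds for both boundary conditions. On the boxes, passing from the model forms to the true ones changes Rayleigh quotients by at most $e^{\pm2\delta}$. Bracketing and Proposition~\ref{prop:box} give
$$
N(e^{-7\delta}\lambda)-o(\lambda)\leq V_\delta(\lambda)\leq N(e^{7\delta}\lambda)+o(\lambda).
$$
Hence the spectrum is discrete and
$$
e^{-7d\delta}C_\delta\leq\liminf_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^d(\log\lambda)^m}\leq\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^d(\log\lambda)^m}\leq e^{7d\delta}C_\delta .
$$
This shows that $d$ and $m$ do not depend on $\delta$. The ratio of the upper and lower limits is at most $e^{14d\delta}$ for every $\delta$, so they coincide.

Finally,~\eqref{eq:VA} places $\lambda A(1/\lambda)$ between $cV_\delta(c\lambda)$ and $CV_\delta(C\lambda)$, and both are comparable to $N(\lambda)$. \qed

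\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
The singular set is given by $\sin x=\frac12\sin^\alpha y$. Away from the four points where $\sin x=\sin y=0$ we have the model $p=x$. There $\tau\asymp x^2$, which contributes $O(\log1/\eps)$ to $A(\eps)$.

Near each of the four points we use $\sin x$ and $\sin y$ as coordinates. Up to bounded factors we get $p=(x-y^\alpha/2)(x^2+y^{2\beta})$. Put $D=|y|^\alpha$ and $w=|y|^\beta\leq D$.

For $|x|\geq D/4$ we have $\ell\asymp|x-y^\alpha/2|$, $|p|\asymp\ell(\ell+D)^2$ and $\tau\asymp\ell^2$. This region contributes to $A(\eps)$ a quantity of order
$$
\iint_{\ell>\sqrt\eps}\frac{d\ell\,dy}{\ell(\ell+|y|^\alpha)^2}\asymp\eps^{-\frac{2\alpha-1}{2\alpha}}.
$$
For $|x|\leq D/4$ we have
$$
\ell\asymp|x|+w,\qquad|p|\asymp D\ell^2,\qquad\sigma\asymp D^4,\qquad\tau\asymp\frac{D^3}{|x|+w}.
$$
The $\mu_y$-measure of this interval is of order $1/(Dw)$, and a fixed part of it lies in $|x|\leq w/4$. Up to constant factors, in the result and in $\eps$, the contribution is
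$$
\int_{\{|y|<1,\ |y|^{3\alpha-\beta}>\eps\}}\frac{dy}{|y|^{\alpha+\beta}} .
$$
For $\beta\geq3\alpha$ and small $\eps$ this is infinite. For $\beta<3\alpha$ it has order $\eps^{-(\alpha+\beta-1)/(3\alpha-\beta)}$, which is at least the order of the other contributions. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The essential spectrum can also be seen directly. Take $u_h=\chi(x/h^\alpha)\psi(y/h)$, where $\chi\in C_c^\infty(-\frac14,\frac14)$ equals one near zero and $0\neq\psi\in C_c^\infty(1,2)$. Then $Q(u_h)\leq Ch^{1-4\alpha}$ and $\|u_h\|^2\geq ch^{1-\alpha-\beta}$. For $h=2^{-j}$ the supports are disjoint. In particular, for $\beta>3\alpha$ zero belongs to the essential spectrum.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds for the smooth generic structures of~\cite{B}. Their Grushin arcs give boxes with $p=x$. At a tangency point the function $g$ of Lemma~\ref{lem:boxes} is a unit times $y-\psi(x)$, where $\psi$ has a non-degenerate critical point at zero. A change of $x$ with derivative one at zero gives boxes with $p=x^2\pm cy$. The field $X$ becomes a non-zero multiple of $\p_x$, which affects nothing in the proof. For this $p$, the side without real roots has finite area, and on the other side $\tau\asymp\ell^2$ and $|p|\geq\ell^2$. Hence $A(\eps)\asymp\log1/\eps$ and $N(\lambda)\sim C\lambda\log\lambda$ whenever $\cZ\neq\emptyset$.
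\end{remark}

\section{Analytic structures without a Weyl exponent}\label{sec:high}

We now prove Theorem~\ref{thm:high}. The idea is to concentrate the volume near a family of very small tori, on which only the direction of slope $\xi$ is easy to follow. A Fourier mode $(j,l)$ can then have low energy only if $j+\xi l$ is nearly zero.

It is enough to take $n=6$. Indeed, the product with a flat torus of dimension $n-6$ adds $(n-6)/2$ to the upper and lower exponents, and the proof of self-adjointness below applies to it unchanged.

\subsection{The family and a Hardy inequality}

Let $M=S^2\times S^2\times(\R/2\pi\Z)\times(\R/\pi\Z)$, with coordinates $t$ and $y$ on the two circles. On the $i$-th sphere let $\theta_i$ be the longitude, let $1-\rho_i$ be the height, and put $\kappa_i=\rho_i(2-\rho_i)$. The round metric is $d\rho_i^2/\kappa_i+\kappa_id\theta_i^2$. Fix $P=6000$ and set
$$
Y=|\sin y|,\qquad G=1-\cos t+\sum_{i=1}^2(\rho_i-Y^{2P})^2+Y^{2P^2},\qquad W=Y^{20P}G^3,
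$$
$$
g=\kappa_1\kappa_2,\qquad\vartheta_\xi=g\,(d\theta_2-\xi d\theta_1).
$$
The functions $G,W$ and the one-form $\vartheta_\xi$ are analytic. Take $\U=T(S^2\times S^2)\oplus\R^2$ and
$$
\ff_\xi(V,c_1,c_2)=V+\vartheta_\xi(V)\p_t+c_1\p_y+c_2W\p_t .
$$
Iterated brackets of the lifts of coordinate fields on $S^2\times S^2$ are the derivatives of the coefficients of $d\vartheta_\xi$ times $\p_t$. Since $d\vartheta_\xi$ is analytic and not identically zero, the bracket condition holds everywhere.

The singular set is $\{y=0\}$, and it is transversal to the horizontal field $\p_y$. The volume is $\omega=W^{-1}d\rho\,d\theta\,dt\,dy$, and
\begin{equation}\label{eq:grad}
|\nabla_\xi u|^2=\sum_i\kappa_i|u_{\rho_i}|^2+\frac{|u_{\theta_1}-\xi gu_t|^2}{\kappa_1}+\frac{|u_{\theta_2}+gu_t|^2}{\kappa_2}+|u_y|^2+W^2|u_t|^2 .
\end{equation}
Constants in this section do not depend on $\xi\in[0,1]$ unless indicated.

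\begin{lemma}\label{lem:hardy}
For $u\in C_c^\infty(M\setminus\cZ)$,
\begin{equation}\label{eq:hardy}
P^2\|u/Y\|^2\leq Q_\xi(u)+C_0\|u\|^2 .
\end{equation}
The Laplace-Beltrami operator is essentially self-adjoint, its spectrum is discrete, and the eigenvalues $\lambda_j(\xi)$ are continuous in $\xi$.
\end{lemma}

\begin{proof}
Take a smooth non-increasing $\psi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For small $Y>0$ consider the smooth vector field
$$
V=\tan y\,\p_y+2P\sum_i\psi(\rho_i/Y^{2P})\rho_i\p_{\rho_i}.
$$
We have $VY=Y$. Since $\vartheta_\xi(V)=0$, the length of $V$ is at most $2Y$. Its divergence with respect to $d\rho\,d\theta\,dt\,dy$ is at most $2+4P$.

Let $F_i=\rho_i-Y^{2P}$. If $\rho_i\leq2Y^{2P}$, then $VF_i=2PF_i$. Otherwise $F_i\geq Y^{2P}$ and $VF_i\geq-2PY^{2P}\geq-2PF_i$. Thus $VG\geq-4PG$ and $VW\geq8PW$, which gives
$$
\dive_\omega(V/Y^2)\leq-4P/Y^2 .
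$$
For $u$ supported where $Y$ is small, integration by parts yields $4P\|u/Y\|^2\leq4\|u/Y\|Q_\xi(u)^{1/2}$. The IMS formula with cut-offs in $y$ now gives~\eqref{eq:hardy}, and we may take $C_0\geq1$.

Self-adjointness follows by the usual Agmon argument, as in~\cite{PRS}. Suppose that $u\in L^2$ solves $(-\Delta+C_0)u=0$ on $M\setminus\cZ$, and let $\chi=\min(Y,2(Y-\eps)_+)$. Then
$$
P^2\|\chi u/Y\|^2\leq Q_\xi(\chi u)+C_0\|\chi u\|^2=\int|\nabla\chi|^2|u|^2d\omega\leq4\|u\|^2 .
$$
Letting $\eps\to0$ gives $u=0$. Discreteness follows from~\eqref{eq:hardy} and the Rellich theorem.

Finally, let $\chi$ be linear in $\log Y$ between the values $0$ at $Y=\eps^2$ and $1$ at $Y=\eps$, and locally constant elsewhere. Then
$$
\|(1-\chi)u\|\leq\eps\|u/Y\|,\qquad Q_\xi(\chi u)^{1/2}\leq Q_\xi(u)^{1/2}+\frac{\|u/Y\|}{|\log\eps|}.
$$
By~\eqref{eq:hardy} and the min-max principle, the $j$-th Dirichlet eigenvalue of $\{Y>\eps^2\}$ converges to $\lambda_j(\xi)$ uniformly in $\xi$. These Dirichlet eigenvalues are continuous in $\xi$, hence so is $\lambda_j$.
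\end{proof}

\subsection{Localisation near the small tori}

Put $T_\lambda=\{Y>1/\lambda,\ G<\lambda^{-20P}\}$.

\begin{lemma}\label{lem:local}
The function $N_\xi$ grows at most polynomially, and for large $\lambda$
$$
N_\xi(\lambda)\leq N^-_{\xi,T_\lambda}(C\lambda)+C\lambda^{1440P}.
$$
\end{lemma}

\begin{proof}
For large $\Lambda$, cover $\{W\geq1/\Lambda\}$ with bounded overlap by $O(\Lambda^{18})$ balls of radius $c\Lambda^{-3}$ in the product metric of $M$. On each ball $W$ is constant up to a bounded factor, and $|du|^2\leq C\Lambda^2|\nabla_\xi u|^2$. Require $u$ to have zero Lebesgue mean on each ball. By the Poincar\'e inequality, on a subspace of codimension $O(\Lambda^{18})$ we have
$$
\int_{W\geq1/\Lambda}|u|^2d\omega\leq\Lambda^{-4}Q_\xi(u).
$$
Let $u$ be in this subspace with $Q_\xi(u)\leq\lambda\|u\|^2$. By~\eqref{eq:hardy}, $\|u/Y\|^2\leq C\lambda\|u\|^2$, so the set $\{Y\leq2/\lambda\}$ carries at most the fraction $C/\lambda$ of $\|u\|^2$.

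If $\Lambda=\lambda^{20P+6P^2}$, then $\{Y\leq2/\lambda\}$ and $\{W\geq1/\Lambda\}$ cover $M$, and so $u=0$. This proves the polynomial bound.

Now take $\Lambda=8\lambda^{80P}$ and $\chi=\chi_1(\lambda Y)\chi_2(\lambda^{20P}G)$. Here $\chi_1$ rises from $0$ to $1$ on $[1,2]$, and $\chi_2$ falls from $1$ to $0$ on $[\frac12,1]$. If $Y\geq1/\lambda$ and $G\geq\frac12\lambda^{-20P}$, then $W\geq1/\Lambda$. Consequently
$$
\|(1-\chi)u\|^2\leq\frac C\lambda\|u\|^2,\qquad
Q_\xi(\chi u)\leq2Q_\xi(u)+C\|u/Y\|^2+C\lambda^{40P}\Lambda^{-4}Q_\xi(u)\leq C\lambda\|u\|^2 .
$$
Since $\chi u$ vanishes outside $T_\lambda$, the inequality follows.
\end{proof}

For large $\lambda$ the set $T_\lambda$ lies in $\{Y^P<\lambda^{-10}\}$ and in
$$
\Omega=\{0<Y\leq\tfrac12,\ G\leq\tfrac14Y^{4P}\}.
$$
On $\Omega$ we have $\kappa_i\asymp Y^{2P}$, and we regard $t$ as a small real number, with $t^2\leq CG$. For a complex function $v(\rho_1,\rho_2,t,y)$ supported in $\Omega$, put $B_l(v)=Q_0(e^{il\theta_2}v)$. Formula~\eqref{eq:grad} and the identity
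$$
ij-\xi g\p_t=i(j+\xi l)-\xi(il+g\p_t)
$$
give
\begin{equation}\label{eq:modes}
Q_\xi\left(e^{i(j\theta_1+l\theta_2)}v\right)\asymp B_l(v)+(j+\xi l)^2\|v/Y^P\|^2 .
\end{equation}
Different modes $(j,l)$ are orthogonal for both $Q_\xi$ and the norm. Let $n_l(\lambda)$ be the index of $B_l-C_1\lambda\|\cdot\|^2$ on functions vanishing outside $T_\lambda$, where $C_1$ is a large fixed constant. Finally, put
$$
d=\limsup_{\lambda\to\infty}\frac{\log N_0(\lambda)}{\log\lambda}<\infty .
$$

\begin{lemma}\label{lem:count}
For large $\lambda$:
\begin{enumerate}
\item $\displaystyle N_\xi(\lambda)\leq\sum_{l:\ \dist(\xi l,\Z)\leq1/\lambda}n_l(\lambda)+C\lambda^{1440P}$;
\item if $\xi$ is rational, then $\sum_{l\in\Z}n_l(\lambda)\leq N_\xi(C_\xi\lambda)$;
\item $\lambda\,n_0(\lambda)\leq N_0(C\lambda)$.
\end{enumerate}
Moreover, $d>1440P+1$.
\end{lemma}

\begin{proof}
On $T_\lambda$ we have $Y^{-P}>\lambda^{10}$. By~\eqref{eq:modes}, only the modes with $|j+\xi l|\leq1/\lambda$ contribute to $N^-_{\xi,T_\lambda}(C\lambda)$. For each $l$ there is at most one such mode, and it contributes at most $n_l(\lambda)$. The first claim follows from Lemma~\ref{lem:local}.

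Let $\xi=j_0/D$ with integers $j_0$ and $D\geq1$. To $v$ we associate
$$
u=e^{il(D\theta_2-j_0\theta_1)}v(\rho_1,\rho_2,Dt,y),\qquad|t|\leq\pi/D,
$$
extended by zero. It still vanishes outside $T_\lambda$, and the last term of~\eqref{eq:modes} is zero for it. The dilation of $t$ changes $W$ by a factor bounded in terms of $D$, and it turns $iDl+g\p_t$ into $D(il+g\p_t)$. Hence $Q_\xi(u)/\|u\|^2\leq C_DB_l(v)/\|v\|^2$. Different $l$ give different modes, which proves the second claim.

Next consider the phase $\Phi=\theta_2-t/g$ on $\Omega$. It is annihilated by $\p_{\theta_2}+g\p_t$. Since $g\asymp Y^{4P}$ and $|\p_{\rho_i}g|\leq CY^{2P}$, formula~\eqref{eq:grad} gives
\begin{equation}\label{eq:phase}
|\nabla_0\Phi|\leq CG^{1/2}Y^{-5P}.
\end{equation}
On $T_\lambda$ this is at most $1/\lambda$. So $Q_0(e^{il\Phi}v)\leq2B_0(v)+2\|v\|^2$ for $|l|\leq\lambda$. These functions belong to different modes, which proves the third claim.

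To bound $d$ from below, take $v=\psi(Y/h)\chi_2(G/h^{P^2})$, where $0\neq\psi\in C_c^\infty(\frac12,1)$ and $h$ is small. Its support lies in $\Omega$. In the coordinates $\zeta=(t,\rho_1-Y^{2P},\rho_2-Y^{2P})$ we have there
$$
G\asymp|\zeta|^2+h^{2P^2},\qquad\omega\asymp h^{-20P}G^{-3}d\zeta\,d\theta\,dy .
$$
So both $\|v\|^2$ and the volume of the support are of order $h^{1-20P-3P^2}$. As $G$ is smooth and non-negative, $|\nabla_0G|^2\leq CG$. The squared gradient of the second factor of $v$ is therefore $O(h^{-P^2})$, and it is non-zero only on a set of volume $O(h^{1-20P-3P^2/2})$. It follows that $Q_0(v)\leq Ch^{-2}\|v\|^2$.

By~\eqref{eq:phase}, the same bound holds for $e^{il\Phi}v$ when $|l|\leq h^{5P-P^2/2}$. Thus $N_0(Ch^{-2})\geq h^{5P-P^2/2}$, and
$$
d\geq\frac{P^2}4-\frac{5P}2>1440P+1 .
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

The first statement has already been proved. By the first claim of Lemma~\ref{lem:count} at $\xi=0$ and by the second claim, every rational $\xi$ satisfies
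$$
N_0(\lambda)\leq N_\xi(C_\xi\lambda)+C\lambda^{1440P}.
$$
So its upper exponent is at least $d$.

For $l\neq0$ the set of $\xi\in[0,1]$ with $\dist(\xi l,\Z)\leq1/\lambda$ has measure $2/\lambda$. We integrate the first claim, and then use the second claim at $\xi=0$ and the third claim. For every $\eps>0$ this gives
$$
\int_0^1N_\xi(\lambda)d\xi\leq\frac3\lambda N_0(C\lambda)+C\lambda^{1440P}=O(\lambda^{d-1+\eps}).
$$
By the Borel-Cantelli lemma along $\lambda=2^j$ and the monotonicity of $N_\xi$, the upper exponent is at most $d-1$ for almost every $\xi$.

For each integer $i\geq1$ consider the sets
$$
\{\xi:\ j>\lambda_j(\xi)^{d-1/i}\text{ for some }j\geq i\},\qquad
\{\xi:\ j<\lambda_j(\xi)^{d-1+1/i}\text{ for some }j\geq i\}.
$$
They are open by Lemma~\ref{lem:hardy}. The first contains all rational $\xi$ and the second contains almost all $\xi$, so both are dense. By the Baire theorem the intersection of all these sets is a dense $G_\delta$. Since $N_\xi(\lambda_j)<j\leq N_\xi(\lambda_j+1)$, the third statement holds on it. \qed

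\section{Conclusions and open questions}\label{sec:final}

The two theorems have a common origin. The Riemannian volume can concentrate near sets which are much thinner than their distance to $\cZ$. On a surface these sets are curves, and the states they carry are described by their mass and their distance $\sigma$ to $\cZ$. In higher dimensions they can carry a foliation of their own, and the spectrum then depends on the long-time behaviour of its leaves.

Several questions are not settled here. We do not know whether a Weyl exponent always exists for analytic structures with discrete spectrum in dimensions three, four and five. The trapping function makes sense on every smooth surface, and Section~\ref{sec:1D} is uniform in the polynomial. It is therefore natural to ask whether the discreteness criterion holds without analyticity. Our proof uses analyticity in Lemmas~\ref{lem:boxes} and~\ref{lem:power} and in the alternative between (F) and (I). Finally, when the criterion fails it would be interesting to describe the essential spectrum, possibly by limit operators in the spirit of~\cite{B}. Corollary~\ref{cor:ex} suggests that such operators should be attached to the complex zeros of $f$ as well as to the real ones.

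\end{document}
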